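\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\dof}{\mathsf{dof}}
\newcommand{\Dof}{\mathsf{DoF}}
\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bE}{\mathbf E}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bPi}{\mathbf \Pi}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Degrees of Freedom of Every Vector Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

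\begin{abstract}
Stotz and B\"olcskei \cite{SB}, extending work of Wu, Shamai, and Verd\'u \cite{WSV}, expressed the degrees of freedom (DoF) of \emph{almost all} vector interference channels (ICs) by a single-letter formula in terms of R\'enyi information dimension. They left open whether the formula holds for \emph{all} channel matrices. We prove that it does. Moreover, the upper limit defining the DoF is a limit, the supremum in the formula is attained, and the result extends to the whole DoF-region. The proof replaces Diophantine approximation by a random projection and a covering argument. It also gives a formula in terms of Shannon entropy, and shows that the DoF depend only on the polynomial relations over $\mathbb Q$ among the channel coefficients. As applications, we determine exactly which fully connected scalar $K$-user ICs have $K/2$ DoF, and we show that the corresponding question for four-user vector ICs with integer coefficients is undecidable.
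\end{abstract}

\section{Introduction}

Interference alignment gives $K/2$ degrees of freedom (DoF) in time-varying $K$-user interference channels (ICs) \cite{CJ}. For constant channels the number of DoF depends on the arithmetic of the coefficients. Almost all scalar ICs have $K/2$ DoF \cite{MGMK}, whereas fully connected ones with rational coefficients and $K\geqslant3$ have fewer \cite{EO}. Wu et al.\ \cite{WSV} explained both facts through a single-letter formula in terms of information dimension. Stotz and B\"olcskei extended this formula to vector ICs. They proved that it is a lower bound for every channel matrix, and that it is exact for almost all matrices and for all rational ones \cite[Thms.~2--4]{SB}. They also noted that the treatment of algebraic coefficients in \cite{WSV} carries over.

The converses in \cite{WSV,SB} need nonzero values of integer polynomials in the channel coefficients not to be too small. Such bounds fail for Liouville numbers and are unknown for most concrete tuples of transcendental numbers. Removing this restriction is the open problem posed in \cite[Sect.~VI]{SB}.

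Subsequent work removed Diophantine conditions on the achievability side. Using a theorem of Hochman \cite{Hoc}, Stotz and B\"olcskei \cite{SB2} rewrote the scalar formula in terms of Shannon entropy. G\"ul et al.\ \cite{Gul} then found a condition for $K/2$ DoF in scalar ICs that is sufficient for all matrices and necessary for almost all. The general converses in these papers rest on \cite{WSV} and inherit its exceptional set. To our knowledge, the problem has remained open even for scalar ICs.

\paragraph*{Contributions}
We prove the DoF-formula for every channel matrix, with a maximum in place of the supremum and a limit in place of the upper limit (Theorem~\ref{thm:main}). We characterize the full DoF-region, both by information dimension and by Shannon entropy (Theorem~\ref{thm:region}). We also show that the vanishing pattern of finitely many explicit polynomials determines the region to any prescribed accuracy (Theorem~\ref{thm:alg}).

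The main new tool is the encoder in Proposition~\ref{prop:enc}. In \cite{WSV,SB}, inputs are quantized to values of polynomials whose coefficients grow with the signal-to-noise ratio, and these values must be kept apart. We instead use one \emph{fixed} finite set of polynomial values, and add up many randomly dilated copies of it. The arithmetic of the channel then affects only lower-order terms.

Two applications concern channels with full DoF. For fully connected scalar ICs we remove the exceptional set from the criterion of \cite{Gul} (Theorem~\ref{thm:half}). For vector ICs we show that no decidable criterion exists (Theorem~\ref{thm:undec}).

\paragraph*{Notation}
Logarithms are binary. Entropy and differential entropy are written $H(\cdot)$ and $h(\cdot)$. The integer part $\fl{\cdot}$ and the fractional part $\{\cdot\}$ act entrywise. The $m$-th entry of a vector $Z$, or the $m$-th row of a matrix $Z$, is $Z[m]$. Norms and distances refer to the largest absolute entry. A random variable is \emph{discrete} if it takes finitely many values. Sums and differences of sets are formed elementwise, and $\cA^n$ is a cartesian power.

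\section{Setup and Definitions}

We use the model of \cite{SB}. There are $K\geqslant2$ users, and receiver $i$ observes
\[
Y_i=\sqrt{\snr}\sum_{j=1}^K\bH_{i,j}X_j+W_i\in\R^M .
\]
The blocks $\bH_{i,j}\in\R^{M\times M}$ form a fixed matrix $\bH$ known to all terminals. The noise is i.i.d.\ across channel uses and has a density, with $h(W_i)>-\infty$ and $H(\fl{W_i})<\infty$. This is the class in \cite[Thm.~5]{SB}, and it includes Gaussian noise. A codeword of blocklength $N$ is an $M\times N$ matrix whose squared entries sum to at most $MN$. With $\mathcal C(\bH;\snr)$ the capacity region and $C_{\rm sum}(\bH;\snr)$ the sum-capacity, let
\begin{equation}\label{eq:def}
\Dof(\bH):=\limsup_{\snr\to\infty}\frac{C_{\rm sum}(\bH;\snr)}{\frac12\log\snr}.
\end{equation}
We need two standard facts, which follow from random coding and from Fano's inequality, respectively \cite{EK}.
\begin{itemize}
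\item[(C1)] If $X_1,\dots,X_K$ are independent random vectors in $[-1,1]^M$, then $(I(X_i;Y_i))_i\in\mathcal C(\bH;\snr)$.
\item[(C2)] If $R\in\mathcal C(\bH;\snr)$, then for some $N$ there are independent discrete $M\times N$ inputs obeying the power constraint with $R_i\leqslant I(X_i;Y_i)/N+1$ for all $i$.
\end{itemize}
For a tuple $X=(X_1,\dots,X_K)$ of vectors or matrices with $M$ rows, the noiseless output and the interference at receiver $i$ are
\[
S_i(X):=\sum_j\bH_{i,j}X_j,\qquad T_i(X):=\sum_{j\neq i}\bH_{i,j}X_j .
\]
We write $\cL$ for this family of $2K$ linear maps.

\section{Information Dimension and Quantized Entropy}

The information dimension of a random vector $Z$ is $d(Z):=\lim_{q\to\infty}H(\fl{qZ})/\log q$, when the limit exists. Put $H_k(Z):=H(\fl{2^kZ})$, which is nondecreasing in the integer $k$. For real $q\in[2^k,2^{k+1})$, each of $\fl{qz}$ and $\fl{2^kz}$ leaves at most three possibilities for the other. Hence
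\begin{equation}\label{eq:round}
|H(\fl{qZ})-H_k(Z)|\leqslant n\log3
\end{equation}
if $Z$ has $n$ entries and $H(\fl Z)<\infty$. In particular, $d(Z)=\lim_kH_k(Z)/k$ whenever either side exists.

The next lemma is a version of estimates in \cite{WSV,SB}.

\begin{lemma}\label{lem:noise}
Let $X_1,\dots,X_K$ be independent $M\times N$ inputs with $H(\fl{X_j})<\infty$. Let $\snr\geqslant1$ and $k=\fl{\frac12\log\snr}$. For all $L\in\cL$ and all $i$,
\begin{align}
|H_k(L(X))-H_k(L(\{X\}))|&\leqslant\textstyle\sum_jH(\fl{X_j})+MN,\label{eq:frac}\\
|I(X_i;Y_i)-H_k(S_i(X))+H_k(T_i(X))|&\leqslant cN,\label{eq:mi}
\end{align}
where $c$ depends only on $M$ and the noise.
\end{lemma}
\begin{IEEEproof}
The $\fl{X_j}$ determine $L(X)-L(\{X\})$. Given them, either quantized matrix in \eqref{eq:frac} leaves at most two values per entry for the other. This proves \eqref{eq:frac} and the finiteness of the entropies.

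Let $W$ be the $M\times N$ noise matrix at receiver $i$, and let $Z$ be independent of $W$ with $H(\fl Z)<\infty$. The entries of $\fl{Z+W}-\fl Z-\fl W$ are $0$ or $1$. Using $h(V)\leqslant H(\fl V)$ \cite[Cor.~1]{SB}, we get
\begin{align*}
I(Z;Z+W)&=h(Z+W)-h(W)\leqslant H(\fl Z)+H(\fl W)+MN-h(W),\\
I(Z;Z+W)&\geqslant H(\fl Z)-H(\fl Z\mid Z+W)\geqslant H(\fl Z)-H(\fl W)-MN .
\end{align*}
Both $H(\fl W)$ and $h(W)$ are finite and proportional to $N$. By the chain rule, $I(X_i;Y_i)$ is the value of $I(Z;Z+W)$ for $Z=\sqrt{\snr}\,S_i(X)$ minus its value for $Z=\sqrt{\snr}\,T_i(X)$. Now apply \eqref{eq:round}.
\end{IEEEproof}

\section{Main Results}

A tuple $X$ of independent random vectors in $\R^M$ is \emph{admissible} if $H(\fl{X_j})<\infty$ for all $j$ and $d(L(X))$ exists for all $L\in\cL$. For such $X$, set
\[
\dof_i(X;\bH):=d(S_i(X))-d(T_i(X)).
\]

\begin{theorem}[DoF-formula]\label{thm:main}
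For every $\bH\in\R^{KM\times KM}$, the upper limit in \eqref{eq:def} is a limit, and
\[
\Dof(\bH)=\max_{X\text{ admissible}}\ \sum_{i=1}^K\Bigg[d\bigg(\sum_{j}\bH_{i,j}X_j\bigg)-d\bigg(\sum_{j\neq i}\bH_{i,j}X_j\bigg)\Bigg].
\]
The maximum is attained by inputs in $[-1,1]^M$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:A}.\end{IEEEproof}

By Lemma~\ref{lem:noise}, every channel therefore has one tuple of input distributions, independent of $\snr$, for which treating interference as noise comes within $o(\log\snr)$ of the sum-capacity.

To describe the whole region, let $U=(U_1,\dots,U_K)$ be independent discrete random vectors in $\R^M$, and put
\[
\Delta_i(U):=H(S_i(U))-H(T_i(U))=I(U_i;S_i(U)),\qquad
\tau(U):=\max_{i,m}H(S_i(U)[m]).
\]
Adding an independent summand does not decrease entropy, so $H(T_i(U)[m])\leqslant\tau(U)$ as well.

\begin{definition}\label{def:D}
$\cD(\bH)$ is the closure of the set of $\delta\in[0,\infty)^K$ for which there are such a tuple $U$ and a number $t>0$ with $\tau(U)\leqslant t$ and $t\delta_i\leqslant\Delta_i(U)$ for all $i$.
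\end{definition}

This is a compact subset of $[0,M]^K$, and it is closed under decreasing coordinates towards zero.

\begin{theorem}[DoF-region]\label{thm:region}
For every $\bH$, the sets $\mathcal C(\bH;\snr)/(\frac12\log\snr)$ converge to $\cD(\bH)$ in Hausdorff distance as $\snr\to\infty$, and
\begin{equation}\label{eq:region}
\cD(\bH)=\bigcup_{X\text{ admissible}}\ \prod_{i=1}^K\,[0,\dof_i(X;\bH)].
\end{equation}
In particular, $\Dof(\bH)=\sup_U\sum_i\Delta_i(U)/\tau(U)$, where $0/0:=0$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:A}.\end{IEEEproof}

Neither a closure nor a convex hull is needed in \eqref{eq:region}. For $M=1$, the last expression is the entropy formula of \cite{SB2}, now valid for all channels.

For the third result, put $D:=KM$ and $B:=2D+1$. Let $\cP_r$ be the finite set of integer polynomials in the $D^2$ matrix entries that have degree at most $r$ and whose coefficients have absolute values summing to at most $B^r$. For $r\geqslant1$, define
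\[
\rho_r:=\big((r+1)^{D^2+1}\log B\big)^{1/r},
\]
so that $\rho_r=1+O((\log r)/r)$ as $r\to\infty$. Call $\bH$ and $\bH'$ \emph{$r$-equivalent} if the same members of $\cP_{r+1}$ vanish at both.

\begin{theorem}\label{thm:alg}
If $\bH$ and $\bH'$ are $r$-equivalent, then the Hausdorff distance between $\cD(\bH)$ and $\cD(\bH')$ is at most $2M(\rho_r-1)$. In particular, matrices whose entries satisfy the same polynomial relations over $\mathbb Q$ have the same DoF-region.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:A}.\end{IEEEproof}

\section{Implications of the DoF-Formula}

\subsection{Structured families of channels}

Parallel ICs, and complex ICs written as real ICs of dimension $2M$, form null sets among vector ICs. Theorems~\ref{thm:main}--\ref{thm:alg} apply to each of their members. Theorem~\ref{thm:alg} also describes how the DoF vary within such families.

\begin{corollary}
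Let the entries of $\bH(z)$ be polynomials over $\mathbb Q$ in $z\in\R^p$. There is a number $d^*$ with the following property. For each $\varepsilon>0$ there is a nonzero polynomial $P_\varepsilon$ over $\mathbb Q$ such that $|\Dof(\bH(z))-d^*|\leqslant\varepsilon$ whenever $P_\varepsilon(z)\neq0$.
\end{corollary}
\begin{IEEEproof}
Fix $z^*$ with algebraically independent coordinates and put $d^*:=\Dof(\bH(z^*))$. Choose $r$ with $2KM(\rho_r-1)\leqslant\varepsilon$. Let $P_\varepsilon$ be the product of those $P(\bH(z))$, $P\in\cP_{r+1}$, that are not identically zero. If $P_\varepsilon(z)\neq0$, then $\bH(z)$ and $\bH(z^*)$ are $r$-equivalent.
\end{IEEEproof}

Thus $\Dof(\bH(z))$ equals $d^*$, and is continuous, at every $z$ with algebraically independent coordinates. For $p=1$, a Liouville number gives the same DoF as $\pi$, and only finitely many parameters deviate from $d^*$ by more than $\varepsilon$.

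\subsection{Full DoF in scalar ICs}

Suppose that $K\geqslant3$ and that all cross blocks $\bH_{i,j}$, $i\neq j$, are invertible. Then $\Dof(\bH)\leqslant KM/2$ \cite[Prop.~4]{SB}. We call such an $\bH$ \emph{normalized} if
\[
\bH_{1,j}=\bH_{j,1}=\bI\quad(j\geqslant2),\qquad\bH_{2,3}=\bI .
\]
These $2K-1$ links form a spanning tree on the transmitters and receivers. Normalization can therefore always be achieved by invertible linear maps at the terminals, which preserve the DoF \cite[Lem.~3]{SB}.

\begin{theorem}\label{thm:half}
Let $M=1$, let $\bH=(h_{i,j})$ be normalized, and let $\mathbb F$ be the field generated over $\mathbb Q$ by the off-diagonal entries. Then $\Dof(\bH)=K/2$ if and only if $h_{i,i}\notin\mathbb F$ for every $i$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:B}.\end{IEEEproof}

Sufficiency, and necessity outside an unspecified null set, are due to G\"ul et al.\ \cite{Gul}. The matrices violating the condition themselves form a null set. Theorem~\ref{thm:half} shows that each of them loses DoF.

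\begin{example}
For all real $a,b,c$ and $z\neq0$, the channel
\[
\bH=\begin{pmatrix}a&1&1\\1&b&1\\1&z&c\end{pmatrix}
\]
has $3/2$ DoF exactly when none of $a,b,c$ lies in $\mathbb Q(z)$.
\end{example}

\subsection{Full DoF in vector ICs}

The vector case admits no comparable test.

\begin{theorem}\label{thm:undec}
Let $K=4$. No algorithm decides, given $M$ and an integer matrix $\bH$ with all sixteen blocks nonsingular, whether $\Dof(\bH)=2M$.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:B}.\end{IEEEproof}

We reduce from the word problem of a solvable group. The idea of using this problem for approximate representability questions comes from K\"uhne and Yashfe \cite{KY}. Yashfe \cite{Yas} applied it to limits of entropy functions.

\section{Open Problems}

For rational $\bH$, Theorem~\ref{thm:region} yields computable lower bounds converging to $\Dof(\bH)$. We do not know whether there are matching computable upper bounds. Theorem~\ref{thm:undec} concerns exact equality and does not rule them out. We also do not know whether Theorem~\ref{thm:undec} holds for three users.

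\appendices
\section{Proofs of Theorems~\ref{thm:main}--\ref{thm:alg}}\label{app:A}

\subsection{Auxiliary results}

\begin{lemma}\label{lem:merge}
Definition~\ref{def:D} gives the same set if the $U_j$ are allowed to be discrete $M\times N$ matrices, for any $N$.
\end{lemma}
\begin{IEEEproof}
The rows of the matrices $L(U)$, $L\in\cL$, take finitely many values. Choose $\theta\in\R^N$ orthogonal to no nonzero difference of two such values. Replacing each $U_j$ by $U_j\theta$ replaces $L(U)$ by $L(U)\theta$. This preserves the entropy of $L(U)$ and of each of its rows.
\end{IEEEproof}

The next lemma combines the averaging argument behind Marstrand's projection theorem \cite{Mar} with random binning.

\begin{lemma}\label{lem:proj}
Let $\cA\subseteq\R$ be finite, with distinct elements at least $\eta>0$ apart. Let $V$ be a random vector in $\cA^n$, and let $\mathcal T\subseteq\cA^n$. Then
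\[
\int_{[0,1]^n}H\big(V\mid\fl{2^k\langle\lambda,V\rangle}\big)\,\mathrm d\lambda
\leqslant1+\mathbb P[V\notin\mathcal T]\,n\log|\cA|+\log\Big(1+\frac{2^{1-k}|\mathcal T|}{\eta}\Big).
\]
\end{lemma}
\begin{IEEEproof}
For $v\neq v'$ in $\cA^n$, the set of $\lambda$ with $|\langle\lambda,v-v'\rangle|<2^{-k}$ has measure at most $2^{1-k}/\eta$. To see this, integrate first over a coordinate in which $v$ and $v'$ differ. For $v\in\mathcal T$, let $\nu_\lambda(v)$ count the $v'\in\mathcal T$ with $\fl{2^k\langle\lambda,v'\rangle}=\fl{2^k\langle\lambda,v\rangle}$. Its mean over $\lambda$ is at most $1+2^{1-k}|\mathcal T|/\eta$. Revealing whether $V\in\mathcal T$ bounds the integrand by
\[
1+\mathbb P[V\notin\mathcal T]\,n\log|\cA|+\sum_{v\in\mathcal T}\mathbb P[V=v]\log\nu_\lambda(v).
\]
Jensen's inequality gives the claim.
\end{IEEEproof}

Put $\cF_e:=\{P(\bH):P\in\cP_e\}$. If each of $z_1,\dots,z_D$ is one of the variables or zero, then the choice $B=2D+1$ gives
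\begin{equation}\label{eq:incl}
\cP_e+\sum_{l=1}^Dz_l(\cP_e-\cP_e)\subseteq\cP_{e+1}.
\end{equation}
The following pigeonhole argument is a quantitative form of \cite[Lem.~1]{Gul}.

\begin{lemma}\label{lem:growth}
For every $\bH$ and $r\geqslant1$, there is an $e\in\{0,\dots,r-1\}$ with $|\cF_{e+1}|\leqslant|\cF_e|^{\rho_r}$.
\end{lemma}
\begin{IEEEproof}
The sets $\cF_e$ increase, starting from $\cF_0=\{-1,0,1\}$. Counting polynomials gives $\log|\cF_r|\leqslant(r+1)^{D^2}\log(2B^r+1)\leqslant\rho_r^r$. Hence the product of the $r$ ratios $\log|\cF_{e+1}|/\log|\cF_e|$ is at most $\rho_r^r$.
\end{IEEEproof}

\subsection{The converse}

Fix $\bH$ and $r$. Take $e$ from Lemma~\ref{lem:growth}, and write $\cF:=\cF_e$, $\cF':=\cF_{e+1}$, and $\rho:=\rho_r$. In this subsection, $c$ denotes positive constants that may change from line to line. They depend only on $K$, $M$, $\bH$, $r$, and the noise. For $k\geqslant2$, put $n:=\lceil k/\log|\cF|\rceil$. Then
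\begin{equation}\label{eq:sizes}
n\leqslant k,\qquad2^k\leqslant|\cF|^n\leqslant c2^k,\qquad|\cF'|^n\leqslant c2^{\rho k}.
\end{equation}
We encode real numbers so that exact linear combinations of the encodings carry nearly the same information as quantized linear combinations of the numbers.

\begin{proposition}\label{prop:enc}
For every $k\geqslant2$, there is a measurable map $\varphi\colon[0,1)\to(\cF-\cF)^n$ with the following property. Let each of $a_1,\dots,a_D$ be an entry of $\bH$ or zero, and let $Z_1,\dots,Z_D\in[0,1)$ have any joint distribution. Put
\[
Q:=\Big\lfloor2^k\sum_la_lZ_l\Big\rfloor,\qquad V:=\sum_la_l\varphi(Z_l).
\]
Then $V\in(\cF')^n$, and
\[
H(Q\mid V)\leqslant c\log k,\qquad H(V\mid Q)\leqslant(\rho-1)k+c\log k .
\]
\end{proposition}
\begin{IEEEproof}
\emph{Step 1: Projection.} Apply Lemma~\ref{lem:proj} to the uniform distribution on $\mathcal T=\cF^n$. By \eqref{eq:sizes}, there is a $\lambda\in[0,1]^n$ for which the quantized projection has entropy at least $k-c$. Write $\pi(v):=2^k\langle\lambda,v\rangle$ for $v\in\R^n$. The set of integers $\mathcal B:=\{\fl{\pi(v)}:v\in\cF^n\}$ then satisfies
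\[
|\mathcal B|\geqslant2^k/c,\qquad\mathcal B\subseteq[-ck2^k,ck2^k].
\]

\emph{Step 2: Covering.} We use Ruzsa's covering argument \cite[Lem.~2.14]{TV}. Let $\mathcal S\subseteq\{0,\dots,2^k-1\}$ be maximal such that the translates $s+\mathcal B$, $s\in\mathcal S$, are disjoint. Counting their elements gives $|\mathcal S|\leqslant ck$. By maximality, for every $x\in[0,1)$ the set $\fl{2^kx}+\mathcal B$ meets one of these translates. Thus
\[
\fl{2^kx}=\sigma(x)+\fl{\pi(v)}-\fl{\pi(v')}
\]
for some $\sigma(x)\in\mathcal S$ and $v,v'\in\cF^n$, which we choose as functions of $\fl{2^kx}$. Define $\varphi(x):=v-v'$. Then $|2^kx-\sigma(x)-\pi(\varphi(x))|\leqslant2$, and linearity of $\pi$ gives
\begin{equation}\label{eq:close}
\Big|Q-\sum_la_l\sigma(Z_l)-\pi(V)\Big|\leqslant C:=1+2D\lceil\|\bH\|\rceil .
\end{equation}
By \eqref{eq:incl}, $V\in(\cF')^n$. The tuple $\Sigma:=(\sigma(Z_l))_l$ has entropy at most $D\log|\mathcal S|\leqslant c\log k$. Given $V$ and $\Sigma$, the integer $Q$ has at most $2C+1$ possible values. This proves the first inequality.

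\emph{Step 3: Counting.} By \eqref{eq:close}, the pair $(Q,\Sigma)$ confines $\pi(V)$ to an interval of length $2C$. Let $\mathcal E$ be the set of all $v\in\big(\sum_la_l(\cF-\cF)\big)^n$ with $\pi(v)$ in this interval.

Take a largest residue class of $\mathcal B$ modulo $2C+1$, and choose one preimage in $\cF^n$ for each of its elements. This gives a set $\mathcal G\subseteq\cF^n$ with $|\mathcal G|\geqslant2^k/c$ whose images under $\pi$ are more than $2C$ apart. Addition is injective on $\mathcal E\times\mathcal G$. Indeed, $v+g=v'+g'$ implies $|\pi(g)-\pi(g')|=|\pi(v)-\pi(v')|\leqslant2C$, so $g=g'$ and $v=v'$. By \eqref{eq:incl}, $\mathcal E+\mathcal G\subseteq(\cF')^n$. Hence
\[
|\mathcal E|\leqslant|\cF'|^n/|\mathcal G|\leqslant c2^{(\rho-1)k}.
\]
The second inequality follows from $H(V\mid Q)\leqslant H(\Sigma)+H(V\mid Q,\Sigma)$.
\end{IEEEproof}

\begin{proposition}\label{prop:conv}
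Let $\bH'$ be $r$-equivalent to $\bH$, and let $k=\fl{\frac12\log\snr}\geqslant2$. For every $R\in\mathcal C(\bH;\snr)$, there is a $\delta\in\cD(\bH')$ with
\[
\frac{R_i}{\frac12\log\snr}\leqslant\delta_i+2M(\rho_r-1)+\frac{c\log k}{k}\qquad\text{for all }i.
\]
\end{proposition}
\begin{IEEEproof}
Take $N$ and $X$ from (C2). The power constraint implies $H(\fl{X_j})\leqslant cN$ \cite[Lem.~11]{SB}. Lemma~\ref{lem:noise} therefore gives
\[
NR_i\leqslant H_k(S_i(\{X\}))-H_k(T_i(\{X\}))+cN .
\]
Replace every entry $x$ of $X_j$ by the row vector $\varphi(\{x\})$. This yields independent discrete $M\times nN$ matrices $U_j$. For $L\in\cL$, each of the $MN$ entries of $\fl{2^kL(\{X\})}$ and the corresponding length-$n$ segment of $L(U)$ form a pair $(Q,V)$ as in Proposition~\ref{prop:enc}. Subadditivity of conditional entropy gives
\[
-cN\log k\leqslant H(L(U))-H_k(L(\{X\}))\leqslant MN(\rho-1)k+cN\log k .
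\]
Consequently,
\begin{equation}\label{eq:rate}
NR_i\leqslant\Delta_i(U)+MN(\rho-1)k+cN\log k .
\end{equation}
The rows of $S_i(U)$ lie in $(\cF')^{nN}$. So $\tau(U)\leqslant t:=nN\log|\cF'|$, and $t\leqslant N(\rho k+c)$ by \eqref{eq:sizes}. Put $\delta_i:=\Delta_i(U)/t\in[0,M]$. Then $\Delta_i(U)/N\leqslant\delta_ik+M(\rho-1)k+c$, and \eqref{eq:rate} gives the stated inequality.

It remains to show that $\delta\in\cD(\bH')$. For each $f\in\cF-\cF$, fix $P_f\in\cP_e-\cP_e$ with $P_f(\bH)=f$. Form $U'_j$ by replacing every entry $f$ of $U_j$ by $P_f(\bH')$. Let $L'$ be the counterpart of $L$ for $\bH'$. By \eqref{eq:incl}, corresponding entries of $L(U)$ and $L'(U')$ are the values at $\bH$ and $\bH'$ of the same random polynomial in $\cP_{e+1}\subseteq\cP_r$. Two members of $\cP_r$ agree at $\bH$ if and only if they agree at $\bH'$, because their difference lies in $\cP_{r+1}$. Corresponding entries thus determine each other. So $\Delta_i$ and $\tau$ have the same values for $(U',\bH')$ as for $(U,\bH)$, and Lemma~\ref{lem:merge} completes the proof.
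\end{IEEEproof}

\subsection{Achievability}

As in \cite{WSV,SB}, we build inputs by placing discrete variables at successively finer scales. We let these variables change with the scale, which makes the supremum attained.

\begin{proposition}\label{prop:ach}
For every $\delta\in\cD(\bH)$, there is an admissible $X$ with $X_j\in[-1,1]^M$ and $\dof_i(X;\bH)\geqslant\delta_i$ for all $i$.
\end{proposition}
\begin{IEEEproof}
By Definition~\ref{def:D} and compactness, there is a sequence of pairs $(U,t)$ with $\tau(U)\leqslant t$ along which $H(L(U))/t$ converges to some $\alpha_L\in[0,M]$ for every $L\in\cL$, with $\alpha_{S_i}-\alpha_{T_i}\geqslant\delta_i$. We construct $X$ with $d(L(X))=\alpha_L$ for all $L$.

\emph{Step 1: One scale.} Fix one pair $(U,t)$ and a number $t'>t$. For large $k$, let $n:=\fl{k/t'}$, take independent copies $U^{(1)},\dots,U^{(n)}$ of $U$, and put
\[
Z_j:=\sum_{\nu=1}^n\lambda_\nu U_j^{(\nu)}
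\]
for a deterministic $\lambda\in[0,1]^n$ to be chosen. Then $L(Z)[m]=\langle\lambda,V_{L,m}\rangle$, where $V_{L,m}:=(L(U^{(\nu)})[m])_\nu$ has i.i.d.\ entries of entropy at most $t$.

There are at most $2^k$ values of $V_{L,m}$ with probability at least $2^{-nt'}$. Their total probability tends to one by the law of large numbers. Apply Lemma~\ref{lem:proj} with this set as $\mathcal T$, and sum over all pairs $(L,m)$. We obtain a single $\lambda$ with
\[
\sum_{L,m}H\big(V_{L,m}\mid\fl{2^kL(Z)[m]}\big)=o(k).
\]
Since $(V_{L,m})_m$ has entropy $nH(L(U))$ and determines $L(Z)$,
\[
nH(L(U))-o(k)\leqslant H_k(L(Z))\leqslant H(L(Z))\leqslant nH(L(U)).
\]
Also, $\|Z_j\|\leqslant k^2$ for large $k$.

The ratios $H(L(U))/t'$ can be made simultaneously as close to the $\alpha_L$ as desired, and the construction works for all sufficiently large $k$. A diagonal choice therefore gives, for every $k\geqslant1$, a tuple $Z^{(k)}$ of independent discrete vectors with $\|Z_j^{(k)}\|\leqslant k^2$ and
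\begin{equation}\label{eq:scale}
H_k(L(Z^{(k)}))=\alpha_Lk+o(k),\qquad H(L(Z^{(k)}))=\alpha_Lk+o(k).
\end{equation}

\emph{Step 2: All scales.} Take the tuples $Z^{(k)}$ independent, let $s_k:=k(k+1)/2$, and set
\[
X_j:=\sum_{k\geqslant1}2^{-s_{k-1}}Z_j^{(k)} .
\]
The $X_j$ are bounded and independent. Fix $L$, and write $V_k:=L(Z^{(k)})$ and $Q:=\fl{2^{s_n}L(X)}$. With constants $c$ independent of $k$ and $n$,
\[
\Big\|\sum_{l>k}2^{-s_{l-1}}V_l\Big\|\leqslant ck^22^{-s_k}.
\]
Taking $k=n$ shows that $H(Q)\leqslant\sum_{k\leqslant n}H(V_k)+c\log(n+1)$. For $k\leqslant n$, the same bound shows that $Q,V_1,\dots,V_{k-1}$ determine $2^kV_k$ up to an error of at most $ck^2$. By independence of the $V_k$,
\[
H(Q)\geqslant\sum_{k\leqslant n}I(V_k;Q\mid V_1,\dots,V_{k-1})\geqslant\sum_{k\leqslant n}\big(H_k(V_k)-c\log(k+1)\big).
\]
With \eqref{eq:scale}, these bounds give $H_{s_n}(L(X))=\alpha_Ls_n+o(s_n)$. Since $H_k$ is monotone in $k$ and $s_{n+1}/s_n\to1$, we get $d(L(X))=\alpha_L$. Finally, multiplication by a common power of two moves all inputs into $[-1,1]^M$ and changes no dimension.
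\end{IEEEproof}

\subsection{Completion of the proofs}

Write $\mathcal N_{\snr}:=\mathcal C(\bH;\snr)/(\frac12\log\snr)$. Let $X$ be admissible. By \eqref{eq:frac}, passing to $\{X\}$ preserves every $d(L(X))$. So (C1) and \eqref{eq:mi} show that the distance from any point of $\prod_i[0,\dof_i(X;\bH)]$ to $\mathcal N_{\snr}$ tends to zero. By Proposition~\ref{prop:ach}, this applies to every point of $\cD(\bH)$. The convergence is uniform on this compact set, because distance functions are $1$-Lipschitz.

In the other direction, Proposition~\ref{prop:conv} gives
\begin{equation}\label{eq:haus}
\limsup_{\snr\to\infty}\ \sup_{x\in\mathcal N_{\snr}}\operatorname{dist}(x,\cD(\bH'))\leqslant2M(\rho_r-1)
\end{equation}
whenever $\bH'$ is $r$-equivalent to $\bH$. Taking $\bH'=\bH$ and letting $r\to\infty$ proves Hausdorff convergence. It also shows that all the boxes in \eqref{eq:region} lie in $\cD(\bH)$, and Proposition~\ref{prop:ach} gives the reverse inclusion. Maximizing $\sum_i\delta_i$ over $\cD(\bH)$ now proves Theorems~\ref{thm:main} and~\ref{thm:region}.

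Since $\mathcal N_{\snr}\to\cD(\bH)$, inequality \eqref{eq:haus} places $\cD(\bH)$ within distance $2M(\rho_r-1)$ of $\cD(\bH')$. Exchanging the two matrices proves Theorem~\ref{thm:alg}.\hfill\IEEEQED

\section{Proofs of Theorems~\ref{thm:half} and~\ref{thm:undec}}\label{app:B}

\subsection{Auxiliary results}

We consider sequences of discrete random vectors together with a sequence of numbers $t>0$, and suppress the index. A quantity is $o(t)$ if its ratio to $t$ tends to zero. Write $V\preceq V'$ if, for independent versions of $V$ and $V'$,
\[
I(V;V+V')=H(V+V')-H(V')=o(t).
\]
This implies $H(V)\leqslant H(V')+o(t)$. The following rules belong to the entropic sumset calculus of Ruzsa and Tao \cite{Ruz,Tao}.

\begin{lemma}\label{lem:calc}
\begin{enumerate}
\item If $V\preceq V'$ and $V,V',Z$ are independent, then $H(V+Z)\leqslant H(V+V'+Z)\leqslant H(V'+Z)+o(t)$. In particular, $\preceq$ is transitive.
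\item If $V\preceq V'$, then $\bA V\preceq\bA V'$ for every matrix $\bA$.
\item If $V\preceq V$, then $-V\preceq V$. If also $V_1\preceq V$ and $V_2\preceq V$, then $V_1\pm V_2\preceq V$ for any joint distribution of $V_1$ and $V_2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Statements 1) and 2) follow by data processing. For 3), let $V,V',V''$ be independent copies, independent of $(V_1,V_2)$. Then
\[
H(V'-V)+H(V'')\leqslant H(V+V'',V'+V'')\leqslant2H(V)+o(t),
\]
so $-V\preceq V$. By 1) and 2), also $-V_2\preceq V$, and it suffices to treat the sum. We have
\[
I(V_1,V_2;V_1+V,V_2+V')\leqslant H(V_1+V)+H(V_2+V')-2H(V)=o(t).
\]
Data processing gives $V_1+V_2\preceq V+V'$. Finally, 1) gives $H(V+V'+V'')\leqslant H(V)+o(t)$, that is, $V+V'\preceq V$.
\end{IEEEproof}

The next lemma extends the entropy balancing argument of \cite{Gul} to vector ICs.

\begin{lemma}\label{lem:ring}
Let $\bH$ be normalized, with $\Dof(\bH)=KM/2$. There are sequences of discrete random vectors $V$ in $\R^M$ and numbers $t>0$ with the following properties.
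\begin{enumerate}
\item $H(V)=Mt/2+o(t)$, and $H(V[m])\leqslant t$ for all $m$.
\item The set $\mathcal R:=\{\bA\in\R^{M\times M}:\bA V\preceq V\}$ is a ring. It contains $\bI$, all cross blocks, and the inverse of each of its nonsingular elements.
\item $H((\bH_{i,i}-\bA)V)\geqslant Mt/2-o(t)$ for all $i$ and all $\bA\in\mathcal R$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $(U,t)$ as in Definition~\ref{def:D} and $i\neq j$, invertibility of $\bH_{i,j}$ gives
\begin{equation}\label{eq:pair}
\Delta_j(U)\leqslant H(U_j)\leqslant H(T_i(U))\leqslant Mt-\Delta_i(U).
\end{equation}
Hence $\delta_i+\delta_j\leqslant M$ on $\cD(\bH)$. As $K\geqslant3$, the sum $KM/2$ can be attained only at $(M/2,\dots,M/2)$. By Theorem~\ref{thm:region}, there is thus a sequence of pairs $(U,t)$ with $\Delta_i(U)\geqslant Mt/2-o(t)$ for all $i$. By \eqref{eq:pair}, all $H(U_j)$ and $H(T_i(U))$ equal $Mt/2+o(t)$, and $H(S_i(U))=Mt+o(t)$. Put $V:=U_1$. It is an independent summand of $S_2(U)$, so 1) holds.

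For distinct $i,j,l$, we have $H(\bH_{i,j}U_j+\bH_{i,l}U_l)\leqslant H(T_i(U))$, and therefore
\[
\bH_{i,j}U_j\preceq\bH_{i,l}U_l .
\]
Taking $i=1$ gives $U_j\preceq U_l$ for distinct $j,l\geqslant2$. Taking $i=2$ gives $U_1\preceq U_3\preceq U_1$. By transitivity, $U_j\preceq U_l$ for all $j,l$. In particular, $\bI\in\mathcal R$. For distinct $i,j\geqslant2$, we get $\bH_{i,j}V\preceq\bH_{i,j}U_j\preceq\bH_{i,1}U_1=V$.

By Lemma~\ref{lem:calc}, $\mathcal R$ is closed under sums, differences, and products. If $\bA\in\mathcal R$ is nonsingular, then $H(\bA V)=H(V)$. So $V\preceq\bA V$, and hence $\bA^{-1}V\preceq V$. This proves 2).

Each summand of $T_i(U)$ is $\preceq V$, so $T_i(U)\preceq V$. Also, $\bH_{i,i}U_i\preceq\bH_{i,i}V$. With $V'$ an independent copy of $V$, two applications of Lemma~\ref{lem:calc}.1 give
\[
H(S_i(U))\leqslant H(\bH_{i,i}V+V')+o(t)\leqslant H((\bH_{i,i}-\bA)V)+H(\bA V+V')+o(t).
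\]
Since $H(\bA V+V')=Mt/2+o(t)$ for $\bA\in\mathcal R$, statement 3) follows.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:half}}

If $\Dof(\bH)=K/2$, then the ring $\mathcal R$ in Lemma~\ref{lem:ring} is a field containing $\mathbb F$. By statement 3) of that lemma, it contains no $h_{i,i}$.

For sufficiency we follow \cite{Gul}. Apply Lemma~\ref{lem:growth} to $\bH$ with its diagonal replaced by zeros, so that $\cF_e\subseteq\cF_{e+1}\subseteq\mathbb F$. Let the $U_j$ be independent and uniform on $\cF_e$. Then $T_i(U)\in\cF_{e+1}$. If $h_{i,i}\notin\mathbb F$, the sum $h_{i,i}U_i+T_i(U)$ determines $U_i$. Hence $\Delta_i(U)=\log|\cF_e|$ and $\tau(U)\leqslant(1+\rho_r)\log|\cF_e|$. Theorem~\ref{thm:region} gives $\Dof(\bH)\geqslant K/(1+\rho_r)$, which tends to $K/2$.\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:undec}}

We use two facts from group theory. First, there is a finitely presented solvable group $\Gamma_0$ with undecidable word problem \cite{Kha}. Second, every solvable group $G$ is amenable and so satisfies F{\o}lner's condition \cite{Fol}: for finite $\cA\subseteq G$ and $\varepsilon>0$, there is a finite nonempty $\Omega\subseteq G$ with $|\cA\Omega|\leqslant(1+\varepsilon)|\Omega|$.

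Let $\Gamma$ be the free product of $\Gamma_0$ with an infinite cyclic group $\langle s\rangle$. The solvable wreath product $G:=\mathbb Z\wr\Gamma_0$ is a quotient of $\Gamma$. Given a word $v$ over $\Gamma_0$, put $w:=vsv^{-1}s^{-1}$. If $v=1$ in $\Gamma_0$, then $w=1$ in $\Gamma$. Otherwise, $w$ maps to a nonzero element of the free abelian base group of $G$, and so has infinite order in $G$. We construct a channel that has $2M$ DoF in the second case but not in the first.

Present $\Gamma$ as a monoid, with a finite alphabet of generators and their inverses and a finite set of nonempty relators. A word then equals $1$ exactly when insertions and deletions of relators turn it into the empty word $\varnothing$. Below, $g$ always denotes a letter.

\emph{Step 1: The channel.} Let $\cA$ consist of all suffixes, including $\varnothing$, of $w$, of the relators, and of all words $gg$. The coordinates of $\R^M$ come in $q:=M/2=2|\cA|-1$ pairs, each with an $x$- and a $y$-coordinate. They are grouped into \emph{cells}. The main cell contains one pair $(x_a,y_a)$ for each $a\in\cA$. For each nonempty $b\in\cA$, cell $b$ contains a single pair $(x'_b,y'_b)$. Define linear forms
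\[
u_a:=\begin{cases}x_\varnothing,&\text{if $a$ is empty or a relator},\\ y_a,&\text{for all other }a\in\cA.\end{cases}
\]
We use the following integer matrices.
\begin{itemize}
\item For $b=ga\in\cA$, the matrix $\bE_b$ writes $(u_a,u_{ga})$ into cell $b$. If $a\neq\varnothing$, the matrix $\bE'_b$ copies cell $b$ into cell $g$. Both give zero in all other cells. Let $\bE$ be the sum of all these matrices.
\item $\mathbf\Lambda$ multiplies each cell by a positive integer, with distinct integers for distinct cells.
\item $\bJ$ sends every pair $(x,y)$ to $(0,x)$. The matrix $\bJ'$ does the same, except that its output in the pair $(x_\varnothing,y_\varnothing)$ is $(0,u_w-x_\varnothing)$.
\end{itemize}
Set
\[
\bH_{3,2}:=\mathbf\Lambda,\qquad\bH_{4,2}:=\bI+\bE,\qquad\bH_{1,1}:=\bI+\bJ',\qquad\bH_{i,i}:=\bI+\bJ\quad(i\geqslant2),
\]
and let all other blocks be $\bI$. The cubes of $\bE$, $\bJ$, and $\bJ'$ vanish, so all blocks are nonsingular. The matrix $\bH$ is normalized and computable from $v$, and $\Dof(\bH)\leqslant2M$.

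\emph{Step 2: If $w$ has infinite order in $G$, then $\Dof(\bH)=2M$.} Let $\mathbb Z[G]$ be the set of finitely supported integer functions on $G$, on which $G$ acts by left translation. By Lemma~\ref{lem:merge}, we may use discrete inputs in $\mathbb Z[G]^M$, viewed as matrices with columns indexed by a finite part of $G$. Let $\mathcal V\subseteq\mathbb Z[G]^M$ be the subgroup defined by
\[
y_a=a\cdot x_\varnothing\quad(a\in\cA),\qquad y'_{ga}=g\cdot x'_{ga}\quad(ga\in\cA).
\]
Its elements are determined by their $x$-coordinates. On $\mathcal V$ we have $u_a=a\cdot x_\varnothing$ for all $a\in\cA$, so every cross block maps $\mathcal V$ into itself.

Choose $\Omega$ by F{\o}lner's condition for the image of $\cA$ in $G$. Let the $U_j\in\mathcal V$ have independent $x$-coordinates, each uniform among the functions that take values in $\{1,\dots,p\}$ on $\Omega$ and vanish elsewhere. Every row of $S_i(U)$ is supported on $\cA\Omega$ and has integer entries of size $O(p)$. Hence $\tau(U)\leqslant(1+\varepsilon)|\Omega|\log(cp)$, with $c$ depending only on $\bH$.

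Now $S_i(U)$ is the sum of $U_i+T_i(U)\in\mathcal V$ and $(\bH_{i,i}-\bI)U_i$. The $x$-coordinates of the second summand vanish, so $S_i(U)$ determines both summands. The second one determines the $x$-coordinates of $U_i$. For $i=1$, this uses that $x\mapsto w\cdot x-x$ is injective on $\mathbb Z[G]$, because $w$ has infinite order. Thus $\Delta_i(U)=H(U_i)=q|\Omega|\log p$. Letting $p\to\infty$ and then $\varepsilon\to0$ in Theorem~\ref{thm:region} gives $\Dof(\bH)\geqslant4q=2M$.

\emph{Step 3: Consequences of $\Dof(\bH)=2M$.} Take $V$, $t$, and $\mathcal R$ from Lemma~\ref{lem:ring}. Statement 3) with $\bA=\bI$ shows that $H(\bJ V)$ and $H(\bJ'V)$ are at least $qt-o(t)$. Every coordinate of $V$ has entropy at most $t$. Therefore any $j$ of the $x$-coordinates have joint entropy at least $jt-o(t)$, and
\begin{equation}\label{eq:nontriv}
H\big(u_w(V)-x_\varnothing(V)\big)\geqslant t-o(t).
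\end{equation}

The ring $\mathcal R$ contains all rational multiples of $\bI$. It therefore contains the projection $\bPi$ onto each cell, which is a rational polynomial in $\mathbf\Lambda$. Multiplying $\bE$ on both sides by such projections shows that it contains all $\bE_b$ and $\bE'_b$.

Add up independent versions of the vectors $\bPi V$, one for each cell. This sum is $\preceq V$ by Lemma~\ref{lem:calc}.3, so
\[
\sum_{\bPi}H(\bPi V)\leqslant qt+o(t).
\]
A cell with $j$ pairs contributes at least $jt-o(t)$ to the left-hand side. Hence the content $V_g\in\R^2$ of cell $g$ has $H(V_g)\leqslant t+o(t)$.

For $ga\in\cA$, the matrix $\bE'_{ga}\bE_{ga}$ (or $\bE_g$, if $a=\varnothing$) belongs to $\mathcal R$ and writes $(u_a,u_{ga})$ into cell $g$. Projecting onto that cell gives
\begin{equation}\label{eq:edge}
(u_a(V),u_{ga}(V))\preceq V_g,\qquad V_g\preceq V_g .
\end{equation}

\emph{Step 4: If also $w=1$ in $\Gamma$, we reach a contradiction.} Fix a sequence of relator insertions and deletions leading from $w$ to $\varnothing$. Let $\ell$ bound the lengths of all words in it. Take independent copies $V^\gamma$ of $V$, indexed by the words $\gamma$ of length $|\gamma|\leqslant\ell$. Write $u_a^\gamma:=u_a(V^\gamma)$ and $z^\gamma:=u_\varnothing^\gamma$.

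For $\beta\neq\gamma$ and $ga\in\cA$, relation \eqref{eq:edge}, Lemma~\ref{lem:calc}.3, and independence give
\begin{equation}\label{eq:two}
t-o(t)\leqslant H(z^\beta)\leqslant H(u_a^\gamma-z^\beta)\leqslant H(u_a^\gamma-z^\beta,\ u_{ga}^\gamma-u_g^\beta)\leqslant t+o(t).
\end{equation}
In particular, $H(u_{ga}^\gamma-u_g^\beta\mid u_a^\gamma-z^\beta)=o(t)$.

Let $\Xi$ be the collection of all differences $u_g^\gamma-z^{g\gamma}$ with $|\gamma|<\ell$. Write $f\equiv f'$ if $H(f-f'\mid\Xi)=o(t)$. This is an equivalence relation, and $u_g^\gamma\equiv z^{g\gamma}$. By \eqref{eq:two}, for $\beta\neq\gamma$, $|\beta|<\ell$, and $ga\in\cA$,
\begin{equation}\label{eq:step}
u_a^\gamma\equiv z^\beta\quad\Longrightarrow\quad u_{ga}^\gamma\equiv z^{g\beta}.
\end{equation}
It follows that $u_a^\gamma\equiv z^{a\gamma}$ whenever $a\in\cA$ and $|a\gamma|\leqslant\ell$. Indeed, this is immediate for $|a|\leqslant1$, and \eqref{eq:step} with $\beta=a\gamma$ is the induction step. If $a$ is a relator, it reads $z^\gamma\equiv z^{a\gamma}$.

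With $a=\varnothing$, \eqref{eq:step} shows that $z^\gamma\equiv z^\beta$ implies $z^{g\gamma}\equiv z^{g\beta}$ when $|\gamma|,|\beta|<\ell$. Thus, among words of length at most $\ell$, inserting or deleting a relator anywhere in $\gamma$ preserves the class of $z^\gamma$. We conclude that
\begin{equation}\label{eq:triv}
u_w^\varnothing\equiv z^w\equiv z^\varnothing .
\end{equation}

It remains to remove the conditioning on $\Xi$. The number $\nu$ of its members is fixed. Each member has entropy at most $t+o(t)$, by \eqref{eq:two} with $a=g$ and $\beta=g\gamma$. List the members in order of nondecreasing $|\gamma|$. Then $z^{g\gamma}$ is independent of $V^\varnothing$, $u_g^\gamma$, and all earlier members taken together. The chain rule gives $H(\Xi\mid V^\varnothing)\geqslant\nu t-o(t)$, and hence $I(V^\varnothing;\Xi)=o(t)$. Together with \eqref{eq:triv}, this yields $H(u_w^\varnothing-z^\varnothing)=o(t)$, contradicting \eqref{eq:nontriv}.

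We have shown that $\Dof(\bH)=2M$ if and only if $v\neq1$ in $\Gamma_0$. An algorithm for the former question would therefore solve the word problem of $\Gamma_0$.\hfill\IEEEQED

\end{document}
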